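\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Collective enhancement and non-Gaussian diffusion of elementary excitations in a kinetically constrained two-dimensional Rydberg lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Facilitated Rydberg atoms on a square lattice support mobile excitations in the form of straight chains. Recent numerical work found that one of their spectral lines is collectively enhanced, with a strength proportional to the number of atoms $N$. Here we determine this enhancement analytically within the same effective model. For every lattice size, Rabi frequency $\Omega$ and residual interaction $V_3\ge0$, we prove that the strongest line has strength $N/\min\{\sqrt N,\,1+(\Omega/V_3)^{1/3}\}$, up to universal constant factors. The kinetic constraint alone therefore yields only $\sqrt N$. Any $V_3>0$ produces an infinite ladder of lines of extensive strength, whose positions and weights we obtain exactly. We also solve the long-time transport problem for a chain at arbitrary dephasing rate. Its motion is diffusive, with a closed-form diffusion constant, but its distribution never becomes Gaussian.
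\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained system a spin can change its state only when its neighbors are suitably arranged. Such rules were introduced to model glasses~\cite{Ritort} and can be realized with arrays of Rydberg atoms~\cite{Browaeys}. Under facilitation conditions, the laser is resonant only for atoms that have one excited neighbor~\cite{Ates,Marcuzzi}. The elementary excitations are then extended clusters, which move by growing and shrinking at their ends.

In one dimension these clusters are well understood. The tail of the interaction confines their ends by a linear potential and causes Bloch oscillations~\cite{Magoni}. The relative motion is a Wannier--Stark problem, which is solved by Bessel functions~\cite{Stey} and also describes the mesons of Ising chains~\cite{Rutkevich,Mahapatra}. In two dimensions, a very strong tail restricts the clusters to single atoms and pairs, which form a Lieb lattice in Hilbert space~\cite{Ostmann}. Kaltenmark, Nill, Gro\ss{} and Lesanovsky~\cite{Kaltenmark} introduced an effective model for horizontal and vertical chains of arbitrary length and proposed to probe them with a modulated laser. Diagonalizing this model on lattices of up to $20\times20$ sites, they identified one dominant line whose strength grows like the number of atoms $N$. They named the calculation of diffusion constants as an open problem. More recently, Wen \emph{et al.}~\cite{Wen} studied dissipative facilitated arrays and mapped the length of a cluster on a fixed axis to diffusion on a half-line.

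In this work, we treat the model of Ref.~\cite{Kaltenmark} analytically. We prove matching upper and lower bounds on the strongest line, valid for all lattice sizes and interaction strengths. They show that the scaling with $N$ is caused by the interaction tail and turns into $\sqrt N$ without it. We then show that there are infinitely many enhanced lines and compute their strengths, including the effect of open boundaries. Finally, we derive the long-time distribution of a dephased chain directly from the quantum master equation. The proofs are given in the appendices.

\section{System}

We consider $N=L^2$ two-level atoms on the sites $\bm j\in\{1,\dots,L\}^2$, with $L\ge2$ and open boundaries. The microscopic Hamiltonian is
\begin{equation}
H_{\rm mic}=\sum_{\bm j}\Big(\frac\Omega2\sigma^{x}_{\bm j}-V_1n_{\bm j}\Big)+\frac12\sum_{\bm j\ne\bm j'}\frac{V_1}{|\bm j-\bm j'|^6}\,n_{\bm j}n_{\bm j'} .
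\end{equation}
Here $n_{\bm j}$ projects onto the Rydberg state, $\Omega>0$ is the Rabi frequency, and the detuning cancels the nearest-neighbor interaction $V_1$. A large diagonal interaction, $V_2=V_1/8\gg\Omega/2$, suppresses bending and branching of a cluster. The effective model of Ref.~\cite{Kaltenmark} is the projection of $H_{\rm mic}$ onto configurations that consist of one straight chain of Rydberg atoms. All our results concern this model, in which we treat the interaction at distance two, $V_3=V_1/64$, as a free parameter.

We label a chain by $X=(\bm x,m)$, where $\bm x=(x,y)$ is its center. The integer $m$ equals $r-1$ for a horizontal chain of $r$ atoms and $-(r-1)$ for a vertical one, so that $m=0$ is a single Rydberg atom. We measure energies from $-V_1$ and multiply each basis state by $(-1)^m$. The Hamiltonian then reads
\begin{equation}\label{eq:H}
H=-\frac\Omega2\,T+U .
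\end{equation}
The operator $T$ is the adjacency matrix of the graph that links chains differing by one atom. The potential has the values $U_m=U_{-m}$, with $U_0=U_1=0$. For its increments $F_m=U_{m+1}-U_m$, $m\ge1$, we allow two choices:
\begin{equation}\label{eq:F}
F_m=V_3\qquad\text{or}\qquad F_m=64V_3\sum_{p=2}^{m+1}p^{-6}.
\end{equation}
The first is the truncated interaction of Ref.~\cite{Kaltenmark}, and the second retains the full van der Waals tail. In both cases $V_3\le F_m\le2V_3$. The limit $F=\lim_mF_m$ equals $V_3$ and $64[\zeta(6)-1]V_3\approx1.11V_3$, respectively. Unless stated otherwise, our results hold for both choices.

\section{Elementary excitations}

On the infinite lattice we Fourier transform the center coordinate, as is done in one dimension~\cite{Magoni}. For $\bm k\in[-\pi,\pi]^2$ this gives
\begin{equation}\label{eq:hk}
h(\bm k)=-\Omega\cos\frac{k_x}2\,a_x-\Omega\cos\frac{k_y}2\,a_y+U ,
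\end{equation}
where $a_x=\sum_{m\ge0}|m+1\rangle\langle m|+\text{h.c.}$ and $a_y=\sum_{m\le0}|m-1\rangle\langle m|+\text{h.c.}$ At $\bm k=0$ the two orientations join into a line with uniform hopping. For $V_3=0$ there is thus no bound state. For $V_3>0$ the potential confines the low-lying states to the length
\begin{equation}
\xi=1+(\Omega/V_3)^{1/3},
\end{equation}
and the spectrum of $h(0)$ is discrete and simple. We denote its normalized real eigenvectors that are even in $m$ by $\psi^{(n)}$ and their energies by $E_0<E_1<\dots$. The probabilities of finding a single Rydberg atom, $Z_n=|\psi^{(n)}_0|^2$, satisfy
\begin{equation}\label{eq:sumrule}
Z_n>0\quad\text{for all }n,\qquad\sum_{n\ge0}Z_n=1 .
\end{equation}
Indeed, an even solution with $\psi_0=0$ also has $\psi_{\pm1}=0$ and vanishes identically, while the odd eigenvectors have no weight at $m=0$. Near $\bm k=0$ the bands are $E_n+\kappa_n|\bm k|^2+O(|\bm k|^4)$, where first-order perturbation theory gives $\kappa_n=\frac\Omega4\sum_{m\ge0}\psi^{(n)}_m\psi^{(n)}_{m+1}$.

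For the truncated interaction these quantities have closed forms, see Appendix~\ref{app:bessel}. Let $z=2\Omega/V_3$, and let $\nu_0>\nu_1>\dots$ be the real values of the Bessel order $\nu$ at which $\partial_z[zJ_\nu(z)]=0$. Then
\begin{equation}\label{eq:exact}
E_n=-V_3(\nu_n+1),\qquad
Z_n=\frac{J_\nu(z)}{\partial_\nu\partial_z[zJ_\nu(z)]}\bigg|_{\nu=\nu_n},\qquad
\kappa_n=Z_n\,\frac{4\Omega^2-E_n^2-2V_3E_n}{16V_3}.
\end{equation}
For $V_3\gg\Omega$ only $|m|\le1$ remains accessible. One recovers the Lieb lattice of Ref.~\cite{Ostmann}, with $E_{0,1}\to\mp\sqrt2\,\Omega$ and $Z_{0,1}\to1/2$. For $V_3\ll\Omega$ and fixed $n$ one has
\begin{equation}\label{eq:airy}
E_n\simeq-2\Omega+b_n(\Omega V_3^2)^{1/3},\qquad Z_n\simeq\frac1{2b_n}\Big(\frac{V_3}\Omega\Big)^{1/3},
\end{equation}
where $-b_n$ are the zeros of ${\rm Ai}'$, with $b_0\approx1.019$ and $b_1\approx3.248$.

\section{Spectroscopy}

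In the scheme of Ref.~\cite{Kaltenmark} all atoms start in the ground state and the Rabi frequency is weakly modulated. An eigenvalue $E$ of $H$ gives a line at the modulation frequency $|E-V_1|$, with golden-rule strength
\begin{equation}
M_E=N\,\|\Pi_E\,s\|^2,\qquad s=\frac1{\sqrt N}\sum_{\bm j}|\bm j,0\rangle .
\end{equation}
Here $\Pi_E$ projects onto the full eigenspace. The strengths add up to $N$.

Our first result fixes the size of the strongest line. There are numerical constants $c,C>0$ such that, for all $L\ge2$, $\Omega>0$ and $V_3\ge0$,
\begin{equation}\label{eq:law}
c\,\frac N\ell\;\le\;\max_EM_E\;\le\;C\,\frac N\ell,\qquad \ell=\min\{L,\xi\}.
\end{equation}
The lower bound is met by the lowest eigenstate. The two inequalities are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. Physically, the probe creates only single Rydberg atoms, whereas a bright eigenstate is spread over at least of order $\ell$ chain lengths.

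Equation~\eqref{eq:law} contains three regimes. For $L\ll\xi$, and in particular for $V_3=0$, the strongest line grows like $\sqrt N$. For $1\ll\xi\ll L$ it grows like $N(V_3/\Omega)^{1/3}$. For $V_3\gtrsim\Omega$ it carries a fixed fraction of the total strength. With the van der Waals ratio $V_2=8V_3$, the condition $\Omega/2\ll V_2$ limits $\xi$ to a few sites. This accounts for the linear growth seen already on small lattices in Ref.~\cite{Kaltenmark}.

Our second result is the complete spectrum of a large lattice at fixed $V_3>0$, see Appendix~\ref{app:ladder}. Let $\eta_N$ be any sequence of energies with $\eta_N\to0$ and $N\eta_N\to\infty$. Then, for every $n$,
\begin{equation}\label{eq:ladder}
\lim_{N\to\infty}\frac1N\sum_{|E-E_n|\le\eta_N}M_E=Z_n .
\end{equation}
At each $E_n$ there is thus a multiplet of width $O(1/N)$ and of extensive strength, which merges into a sharp line. By Eq.~\eqref{eq:sumrule}, there are infinitely many such lines and they exhaust the total strength.

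We can also resolve the lowest multiplet into individual eigenstates. These are labeled by integers $p,q\ge1$ and obey
\begin{equation}\label{eq:fine}
E_{pq}=E_0+\frac{\pi^2\kappa_0}{N}(p^2+q^2)+o(N^{-1}),\qquad
\frac{M_{pq}}N\to\begin{cases}\dfrac{64\,Z_0}{\pi^4p^2q^2}&p,q\text{ both odd},\\[2mm]0&\text{otherwise}.\end{cases}
\end{equation}
When several pairs share the same $p^2+q^2$, the second statement refers to the sum of their strengths. In particular, the lowest eigenstate has strength $(64/\pi^4)Z_0N$ to leading order. Open boundaries reduce it by the factor $64/\pi^4\approx0.657$, however large the lattice is. For a weak truncated tail, Eq.~\eqref{eq:airy} gives $M_{11}\simeq0.32\,(V_3/\Omega)^{1/3}N$.

\section{Transport}

We now place a single Rydberg atom at the origin of the infinite lattice and include local dephasing at a rate $\gamma>0$,
\begin{equation}\label{eq:lindblad}
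\dot\rho=-i[H,\rho]+\gamma\sum_{\bm j}\Big(n_{\bm j}\rho\,n_{\bm j}-\frac12\{n_{\bm j},\rho\}\Big).
\end{equation}
We make no assumption on the ratios of $\gamma$, $\Omega$ and $V_3\ge0$. Let $(x,y,m)$ be the outcome of a measurement of the configuration at time $t$. In Appendix~\ref{app:diffusion} we prove that, in distribution as $t\to\infty$,
\begin{equation}\label{eq:limit}
\frac{(x,y,m)}{\sqrt{4Dt}}\longrightarrow\big(\sqrt\alpha\,G_1,\ \sqrt{1-\alpha}\,G_2,\ 2\beta_1\big),\qquad
D=\frac{\Omega^2\gamma}{4(\gamma^2+4F^2)} .
\end{equation}
Here $\beta$ is a standard Brownian motion, and $\alpha$ is the fraction of the time interval $[0,1]$ during which it is positive. The variables $G_1$ and $G_2$ are standard Gaussians, independent of each other and of $\beta$.

By L\'evy's arcsine law~\cite{Levy}, $\alpha$ has the density $1/[\pi\sqrt{\alpha(1-\alpha)}]$. We average the Gaussians over $\alpha$, substitute $u=\alpha/(1-\alpha)$, and use $\int_0^\infty e^{-au-b/u}\,du/u=2K_0(2\sqrt{ab})$. The scaling form of the distribution of the center is then
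\begin{equation}\label{eq:density}
P(x,y,t)=\frac1{4\pi^2Dt}\,\exp\Big(-\frac{x^2+y^2}{8Dt}\Big)\,K_0\Big(\frac{|xy|}{4Dt}\Big).
\end{equation}
Its second moment is $4Dt$, so $D$ is the diffusion constant. For $F>0$ it is largest at $\gamma=2F$. The distribution has logarithmic ridges along the lattice axes, and each coordinate has kurtosis $9/2$ instead of the Gaussian value $3$. The reason is that a chain moves only along its own axis and must shrink to a single atom in order to turn. Since its length grows like $\sqrt t$, the fraction of time spent in each orientation remains random.

The rate $4D$ has the Lorentzian form known for a dephased particle in a tilted lattice~\cite{Kolovsky}. A single dephased domain wall was treated in Ref.~\cite{Castelnovo}, and arcsine mixtures of Gaussians occur in classical models with a fluctuating diffusivity~\cite{Akimoto}. Equation~\eqref{eq:limit} shows that such a mixture emerges from the kinetic constraint, and that the coherent dynamics at the turning points does not alter $D$, even at weak dephasing.

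\section{Conclusions and outlook}

The collective enhancement of chain excitations is controlled by the ratio of the confinement length to the lattice size. An arbitrarily weak interaction tail changes its scaling from $\sqrt N$ to $N$ and creates an infinite ladder of enhanced lines. Under dephasing the same tail sets the diffusion constant, while the shape of the distribution is universal.

These statements are exact for the single-chain model and do not bound its deviation from $H_{\rm mic}$. In particular, dephasing also activates flips that violate the constraint, at a rate that we estimate as $\Omega^2\gamma/(\gamma^2+4V_2^2)$ per available site. Observing Eq.~\eqref{eq:density} over a long time therefore requires $V_2\gg\gamma,\Omega,V_3$, which favors interactions that fall off faster than the van der Waals potential. It would be interesting to include these processes, as well as collisions between chains. The fine structure of the higher multiplets, which can overlap with other bands, also remains open.

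\appendix

\section{Solution at zero momentum}\label{app:bessel}

Take the truncated interaction and set $\nu=-1-E/V_3$. The recurrence $J_{\mu-1}+J_{\mu+1}=2\mu J_\mu/z$ shows that the square-summable sequence $\psi_m=J_{\nu+|m|}(z)$ solves $h(0)\psi=E\psi$ at all $m\neq0$. At $m=0$ we use $zJ_{\nu+1}=\nu J_\nu-zJ_\nu'$ and find
\begin{equation}
\big([E-h(0)]\psi\big)_0=EJ_\nu+2\Omega J_{\nu+1}=-V_3\,\partial_z[zJ_\nu(z)] .
\end{equation}
Hence $\langle0|[E-h(0)]^{-1}|0\rangle=-J_\nu/(V_3\,\partial_z[zJ_\nu])$. Its poles and residues are the $E_n$ and $Z_n$ of Eq.~\eqref{eq:exact}.

To obtain $\kappa_n$, we multiply the eigenvalue equation by $\psi_{m+1}-\psi_{m-1}$ and sum over $m\ge1$:
\begin{equation}
V_3\sum_{m\ge1}\psi_m\psi_{m+1}=\Omega(\psi_0^2+\psi_1^2)+E\psi_0\psi_1 .
\end{equation}
Inserting $\psi_1=-E\psi_0/(2\Omega)$ gives the stated formula. An analogous contact identity for one-dimensional mesons appears in Ref.~\cite{Mahapatra}.

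Equation~\eqref{eq:airy} follows from the turning-point forms $J_\nu(z)\simeq(2/z)^{1/3}{\rm Ai}(u)$ and $J_\nu'(z)\simeq-(2/z)^{2/3}{\rm Ai}'(u)$, valid for $z\to\infty$ at bounded $u=(2/z)^{1/3}(\nu-z)$~\cite{DLMF}, together with ${\rm Ai}''(u)=u\,{\rm Ai}(u)$.

\section{Upper bound on all line strengths}\label{app:upper}

In this appendix and the next, $c$ and $C$ are positive numerical constants that may change from line to line. We extend states by zero to the infinite lattice, on which every chain has exactly four neighbors. Therefore
\begin{equation}
\mathcal E(\Phi):=\langle\Phi|4-T|\Phi\rangle=\sum_{\text{edges}}|\Phi(X)-\Phi(X')|^2 ,
\end{equation}
and $H\ge-2\Omega$. Every square-summable sequence obeys $|u_0|^2\le\sum_{m\ge0}|u_m-u_{m+1}|(|u_m|+|u_{m+1}|)$. We apply this to the horizontal chains with a given left end $\bm j$ and sum over $\bm j$, which gives
\begin{equation}\label{eq:trace}
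\sum_{\bm j}|\Phi(\bm j,0)|^2\le2\|\Phi\|\,\mathcal E(\Phi)^{1/2}.
\end{equation}

Let $\Phi$ be any real normalized eigenvector with eigenvalue $E$. We must show that $|\sum_{\bm j}\Phi(\bm j,0)|^2\le CN/\ell$. This is trivial for $\ell<2$. For $\ell\ge2$ we have $V_3\le8\Omega/\ell^3$ and hence
\begin{equation}\label{eq:Usmall}
U_m\le32\,\Omega/\ell^2\qquad\text{for }|m|\le2\ell .
\end{equation}

\textit{Energies $E>2\Omega$.} The vector $\tilde\Phi=(-1)^m\Phi$ solves $(\frac\Omega2T+U)\tilde\Phi=E\tilde\Phi$. Let $\chi=\max\{1-|m|/\ell,0\}$. Taking the scalar product with $\chi^2\tilde\Phi$ yields
\begin{equation}
\langle\chi\tilde\Phi|E-U-\tfrac\Omega2T|\chi\tilde\Phi\rangle=\frac\Omega2\sum_{\text{edges}}[\chi(X)-\chi(X')]^2\,\tilde\Phi(X)\tilde\Phi(X')\le\frac{\Omega}{\ell^2}.
\end{equation}
With $E>2\Omega$ and Eq.~\eqref{eq:Usmall}, this implies $\mathcal E(\chi\tilde\Phi)\le C/\ell^2$. By Eq.~\eqref{eq:trace} the weight of $\Phi$ at $m=0$ is at most $C/\ell$. The Cauchy--Schwarz inequality gives the claim.

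\textit{Energies $|E|\le2\Omega$.} Write $E=-2\Omega\cos\theta$. For any sequence $u$, set $g_m=u_{m+1}+u_{m-1}-2u_m\cos\theta$. Summation by parts gives
\begin{equation}
u_0+u_{2r}-2u_r\cos r\theta=\sum_{|i|<r}\frac{\sin[(r-|i|)\theta]}{\sin\theta}\,g_{r+i} .
\end{equation}
The fractions, defined by continuity at $\sin\theta=0$, are at most $r$ in modulus. Averaging over $r=1,\dots,R$, we obtain
\begin{equation}\label{eq:three}
|u_0|^2\le\frac CR\sum_{m=1}^{2R}|u_m|^2+CR^3\sum_{m=1}^{2R-1}|g_m|^2 .
\end{equation}

We apply this to smooth averages of $\Phi$. Chains near a wall have little room to grow, so we decompose the lattice according to the distance from the walls. Choose a smooth $\vartheta\ge0$, supported in $[1/2,2]$, with $\sum_{i\in\mathbb Z}\vartheta(2^{-i}x)=1$ for $x>0$. Define
\begin{equation}
f_\delta(x)=\vartheta\Big(\frac{x(L+1-x)}{(L+1)\,\delta}\Big),\qquad\delta=\tfrac12,1,2,4,\ldots\le L .
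\end{equation}
These functions add up to one on $\{1,\dots,L\}$ and satisfy $|f_\delta''|\le C/\delta^2$. The support of $f_\delta$ lies at a distance between $\delta/2$ and $4\delta$ from $\{0,L+1\}$.

Fix a row $y$, and let $u_m=\sum_xf_\delta(x)\Phi(x,y,m)$ for $m\ge0$. Let $\mu$ be the weight of $\Phi$ on the chains with $m\ge0$ in this row whose centers lie within $1/2$ of the support of $f_\delta$. Suppose that $\delta\ge4$, and take $R=\lfloor\min\{\ell,\delta/4\}\rfloor$. All chains with $m\le2R$ that are centered in the support fit into the lattice. Summing their eigenvalue equations against $f_\delta$ gives, for $1\le m<2R$,
\begin{equation}
g_m=\frac{U_m}\Omega u_m-\frac12\sum_\pm\sum_x\big[f_\delta(x+\tfrac12)+f_\delta(x-\tfrac12)-2f_\delta(x)\big]\Phi(x,y,m\pm1).
\end{equation}
Each sum over $x$ has at most $C\delta$ terms. Thus $\sum|u_m|^2\le C\delta\mu$ and, by Eq.~\eqref{eq:Usmall}, $\sum|g_m|^2\le C\delta\mu/R^4$. Equation~\eqref{eq:three} then gives $|u_0|^2\le C\delta\mu/R$, so that
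\begin{equation}\label{eq:row}
\Big|\sum_xf_\delta(x)\Phi(x,y,0)\Big|^2\le C\Big(1+\frac\delta\ell\Big)\mu .
\end{equation}
For $\delta<4$ this bound follows directly from the Cauchy--Schwarz inequality. The same estimate holds for columns, with vertical chains in place of horizontal ones.

Now write $\sum_{\bm j}\Phi(\bm j,0)=\sum_{\delta,\delta'}S_{\delta\delta'}$, where $S_{\delta\delta'}=\sum_{x,y}f_\delta(x)f_{\delta'}(y)\Phi(x,y,0)$. In each term we use the orientation that has more room. For $\delta\ge\delta'$ we apply Eq.~\eqref{eq:row} to the at most $C\delta'$ rows that contribute, and get $|S_{\delta\delta'}|^2\le C\delta'(1+\delta/\ell)\mu_{\delta\delta'}$. Here $\mu_{\delta\delta'}$ is the sum of the weights $\mu$ of these rows. For $\delta<\delta'$ we use columns. Every chain contributes to a bounded number of the $\mu_{\delta\delta'}$, so their sum is at most $C$. A final Cauchy--Schwarz step and the geometric sums give
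\begin{equation}
\Big|\sum_{\bm j}\Phi(\bm j,0)\Big|^2\le C\sum_{\delta'\le\delta\le L}\delta'\Big(1+\frac\delta\ell\Big)\le C\Big(L+\frac{L^2}\ell\Big)\le C\,\frac N\ell .
\end{equation}

\section{Lower bound for the lowest line}\label{app:lower}

\textit{Reduction to one row.} Let $H^{\rm row}=-\frac\Omega2T^{\rm row}+U$ act on the chains $(x,m)$, $m\ge0$, in a single row of $L$ sites. Let $W$ be diagonal, with entries $1/2$ at $m=0$ and $1$ otherwise. Take the lowest solution of
\begin{equation}
H^{\rm row}\Psi=E\,W\Psi,\qquad\langle\Psi|W|\Psi\rangle=1 .
\end{equation}
It is positive by the Perron--Frobenius theorem. With $\phi(x)=\Psi(x,0)$, define
\begin{equation}
\Phi(x,y,m)=\begin{cases}\Psi(x,m)\,\phi(y)&m\ge0,\\ \phi(x)\,\Psi(y,-m)&m\le0 .\end{cases}
\end{equation}
Then $H\Phi=E\Phi$. For $m\ne0$ this is the row equation, and at $m=0$ each orientation contributes $E/2$. Being positive, $\Phi$ is the nondegenerate ground state. Its squared norm is $2\|\phi\|^2$, and therefore
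\begin{equation}\label{eq:Mground}
M_E=\frac{S_0^4}{2\|\phi\|^2},\qquad S_m:=\sum_x\Psi(x,m).
\end{equation}
It suffices to show that $\|\phi\|^2\le C/\ell$ and $S_0^2\ge cL/\ell$.

\textit{Energy.} Let $\psi=\psi^{(0)}>0$. For $V_3=0$ we set $\psi\equiv1$ and $E_0=-2\Omega$. Two trial vectors for $h(0)$, namely $(1,\sqrt2,1)$ on $|m|\le1$ and, for $2\le\xi<\infty$, the tent $\max\{1-|m|/\xi,0\}$, give
\begin{equation}
-2\Omega\le E_0\le-\sqrt2\,\Omega,\qquad E_0+2\Omega\le C\Omega/\xi^2 .
\end{equation}
The sequence $\psi_m$ is nonincreasing for $m\ge0$. Indeed, $\psi_1=|E_0|\psi_0/(2\Omega)\le\psi_0$, and the second difference of $\psi$ has the sign of $U_m-E_0-2\Omega$. For $V_3>0$ the sequence is thus first concave, and then convex with limit zero.

As a function on the infinite row, $\psi$ solves $H^{\rm row}\psi=E_0W\psi$. We multiply it by $f=\max\{0,\min\{x-\frac m2,\,L+1-x-\frac m2\}\}$. This function vanishes on chains that do not fit into the row and changes by at most one along an edge. Hence
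\begin{equation}
\langle f\psi|H^{\rm row}-E_0W|f\psi\rangle=\frac\Omega2\sum_{\text{edges}}\psi(X)\psi(X')[f(X)-f(X')]^2\le C\Omega L\sum_{m=0}^L\psi_m^2 .
\end{equation}
On the other hand, $\langle f\psi|W|f\psi\rangle\ge cL^3\sum_{0\le m\le L/2}\psi_m^2$. By monotonicity the two sums over $m$ differ at most by a factor of two. We conclude that
\begin{equation}\label{eq:energy}
E-E_0\le C\Omega/L^2,\qquad E+2\Omega\le C\Omega/\ell^2 .
\end{equation}

\textit{Localization in length and momentum.} We have $E+2\Omega=\frac\Omega2\langle\Psi|4W-T^{\rm row}|\Psi\rangle+\langle\Psi|U|\Psi\rangle$. The first expectation value is the sum of squared differences over the edges of the infinite row. The argument for Eq.~\eqref{eq:trace} therefore gives $\|\phi\|^2\le C/\ell$.

Let $\hat\Psi(k,m)=\sum_xe^{-ikx}\Psi(x,m)$, and let a bar denote the average in the probability measure $W_m|\hat\Psi(k,m)|^2dk/2\pi$, with $|k|\le\pi$. Then $\overline m\le C\ell$. This is trivial if $\ell=L$. If $\ell=\xi$, it follows from $V_3(\overline m-1)\le\overline U\le C\Omega/\xi^2$. Since $U\ge0$, we also have on $m\ge0$
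\begin{equation}
-\Omega\cos\frac k2\,a_x+U\ \ge\ \cos\frac k2\,(-\Omega a_x+U)\ \ge\ \cos\frac k2\,E_0W .
\end{equation}
The last step is the inequality $h(0)\ge E_0$ for even vectors. Thus $E\ge E_0\,\overline{\cos(k/2)}$, and Eq.~\eqref{eq:energy} gives $\overline{k^2}\le C/L^2$. By Markov's inequality, at least half of the measure lies in a region $m\le C\ell$, $|k|\le C/L$. Positivity implies $|\hat\Psi(k,m)|\le S_m$, so that
\begin{equation}\label{eq:half}
\frac12\le C\,\frac\ell L\,\max_mS_m^2 .
\end{equation}

\textit{Monotonicity.} It remains to show that $S_m\le S_0$. Consider the cone of nonnegative functions with $\Psi(x,m+2)\le\Psi(x,m)$. On the infinite row,
\begin{equation}
(W^{-1}T^{\rm row}\Psi)(x,m)=\sum_\pm\big[\Psi(x\pm\tfrac12,m+1)+\Psi(x\pm\tfrac12,|m-1|)\big],
\end{equation}
and this map preserves the cone. So does the restriction to chains that fit into the row, and so does multiplication by $\Lambda-U$ on the finite row, for $\Lambda>\max U$. The matrix $\Lambda-W^{-1}H^{\rm row}$ is therefore cone preserving. It is also nonnegative and primitive. Its normalized iterates on the constant function converge to a multiple of $\Psi$, which thus lies in the cone. This gives $S_{m+2}\le S_m$. Summing the equations at $m=0$ gives $S_1=|E|S_0/(2\Omega)\le S_0$.

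Equation~\eqref{eq:half} now yields $S_0^2\ge cL/\ell$, and Eq.~\eqref{eq:Mground} gives $M_E\ge cN/\ell$.

\section{Multiplets on large lattices}\label{app:ladder}

We use the envelope-function method of homogenization theory~\cite{BLP}. Here $V_3>0$ and $\Omega$ are fixed, and constants need only be independent of $L$. For a smooth real $f$ with compact support in $(0,1)^2$, let
\begin{equation}
\Phi_{f,n}(\bm x,m)=L^{-1}f(\bm x/L)\,\psi^{(n)}_m .
\end{equation}
As $L\to\infty$, $\langle\Phi_{f,n}|\Phi_{g,n'}\rangle\to\delta_{nn'}\int fg$. Since $U$ grows linearly, iterating $U\psi^{(n)}=[E_n+\Omega(a_x+a_y)]\psi^{(n)}$ shows that $\psi^{(n)}$ decays faster than any power of $m$. The chains in $\Phi_{f,n}$ that do not fit into the lattice have $|m|\ge cL$, so we may discard them at a cost smaller than any power of $1/L$. A Taylor expansion gives
\begin{equation}
(H-E_n)\Phi_{f,n}=-\frac\Omega{8L^3}\big[(\partial_x^2f)\,a_x+(\partial_y^2f)\,a_y\big]\psi^{(n)}
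\end{equation}
up to a vector of norm $O(L^{-4})$. Consequently,
\begin{equation}\label{eq:quasi}
\|(H-E_n)\Phi_{f,n}\|\le\frac CN,\qquad N\langle\Phi_{f,n}|H-E_n|\Phi_{f,n}\rangle\to\kappa_n\int|\nabla f|^2 .
\end{equation}

\textit{Total strengths.} Let $\Pi$ be the spectral projector of $H$ for $|E-E_n|\le\eta_N$. By Eq.~\eqref{eq:quasi}, $\|(1-\Pi)\Phi_{f,n}\|\le C/(N\eta_N)\to0$, and $\|\Pi\Phi_{f,n'}\|\to0$ for $n'\ne n$. Consider
\begin{equation}
s_f=L^{-1}\sum_{\bm j}f(\bm j/L)|\bm j,0\rangle=\sum_{n'}\psi_0^{(n')}\Phi_{f,n'} .
\end{equation}
The part of this sum with $n'>K$ has squared norm at most $C\sum_{n'>K}Z_{n'}$, uniformly in $L$. Hence $\|\Pi s_f\|^2\to Z_n\int f^2$. Since $\|s-s_f\|^2\to\int(1-f)^2$ can be made arbitrarily small, Eq.~\eqref{eq:ladder} follows.

\textit{Fine structure.} Let $e(\bm k)$ be the lowest eigenvalue of $h(\bm k)$ and $\psi=\psi^{(0)}>0$. For a normalized nonnegative vector, $\langle h(\bm k)\rangle\ge\langle h(0)\rangle\ge E_0$. Equality throughout requires that the vector is $\psi$ and that $\bm k=0$. Together with $\kappa_0>0$ and continuity, this gives $e(\bm k)-E_0\ge c|\bm k|^2$. The gap of $h(0)$ also gives $h(\bm k)-E_0\ge cQ-C|\bm k|^2$, where $Q=1-|\psi\rangle\langle\psi|$. A convex combination of these bounds yields
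\begin{equation}\label{eq:coercive}
h(\bm k)-E_0\ge c\,(|\bm k|^2+Q).
\end{equation}

Take normalized states $\Phi_L$ on the finite lattices for which $N\langle H-E_0\rangle$ is bounded. Extend them by zero, and let $\hat\Phi_L(\bm k,m)$ be their Fourier transforms. By Eq.~\eqref{eq:coercive}, both $|\bm k|\hat\Phi_L$ and $Q\hat\Phi_L$ have norm $O(1/L)$. Let $f_L$ be the piecewise bilinear function on the unit square with zero boundary values and $f_L(\bm j/(L+1))=L\Phi_L(\bm j,0)/\psi_0$.

The first bound shows that $f_L$ is bounded in the Sobolev space $H_0^1$. A subsequence therefore converges in $L^2$ to some $f\in H_0^1$, and $L^{-1}\hat\Phi_L(\bm p/L,0)\to\psi_0\hat f(\bm p)$ locally uniformly. The second bound gives $\hat\Phi_L(\bm k,m)=\hat\Phi_L(\bm k,0)\psi_m/\psi_0$ up to an error of norm $O(1/L)$. Scalar products of such states thus converge to those of their limits $f$. We now use $h(\bm k)\ge e(\bm k)$, keep only $|\bm k|\le K/L$, and let first $L$ and then $K$ tend to infinity. This gives
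\begin{equation}\label{eq:liminf}
\liminf N\langle\Phi_L|H-E_0|\Phi_L\rangle\ge\kappa_0\int|\nabla f|^2 .
\end{equation}

By the min-max principle and Eq.~\eqref{eq:quasi}, the $i$th eigenvalue of $N(H-E_0)$ is asymptotically at most the $i$th Dirichlet eigenvalue of $-\kappa_0\nabla^2$ on the unit square. Equation~\eqref{eq:liminf}, applied to the span of the first $i$ eigenvectors, gives the reverse inequality. The limits of the eigenvectors are then orthonormal successive minimizers, that is, Dirichlet eigenfunctions. Finally, $|\langle s|\Phi_L\rangle|^2\to Z_0|\int f|^2$. Inserting $f=2\sin(p\pi x)\sin(q\pi y)$ gives Eq.~\eqref{eq:fine}.

\section{Diffusive limit of the master equation}\label{app:diffusion}

We construct an approximate resolvent by the corrector method~\cite{BLP} and control its error by an energy estimate. In the Heisenberg picture, Eq.~\eqref{eq:lindblad} has the generator
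\begin{equation}
(\mathcal LO)_{XX'}=-\frac{i\Omega}2[T,O]_{XX'}-\lambda_{XX'}O_{XX'},\qquad\lambda_{XX'}=\frac\gamma2\,d(X,X')-i(U_X-U_{X'}),
\end{equation}
where $d$ is the number of sites on which two configurations differ.

Fix $\bm k\in\mathbb R^2$, and let $\epsilon>0$ be small. We consider matrices that acquire the phase $e^{i\epsilon\bm k\cdot\bm j}$ when both indices are translated by $\bm j$. In this appendix $\|\cdot\|$ is their Hilbert--Schmidt norm per unit cell. The commutator with $T$ is bounded and skew-adjoint in the associated scalar product, and ${\rm Re}\,\lambda\ge0$. Hence $e^{t\mathcal L}$ contracts $\|\cdot\|$. It also contracts the operator norm. We apply the latter fact to the diagonal part $O_{\rm d}$ and the former to the off-diagonal part $O_{\rm o}$. For the initial configuration $X_0$ this gives
\begin{equation}\label{eq:star}
|(e^{t\mathcal L}O)_{X_0X_0}|\le\|O\|_*:=\sup_X|O_{XX}|+\|O_{\rm o}\| .
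\end{equation}

For a function $v$ on $\mathbb R$, let $\hat v$ be the diagonal matrix with entries $\hat v_X=e^{i\epsilon\bm k\cdot\bm x}v(\epsilon m)$. The limiting generator will be
\begin{equation}
\mathcal A=8D\,\partial_u^2-2D\,\big(k_x^2\,\mathbf 1_{u>0}+k_y^2\,\mathbf 1_{u<0}\big).
\end{equation}
Take a smooth $g$ with compact support and a number $\omega>0$, and define
\begin{equation}
v=(\omega-\mathcal A)^{-1}g,\qquad O=\epsilon^2(\epsilon^2\omega-\mathcal L)^{-1}\hat g .
\end{equation}
The function $v$ is continuously differentiable. On each closed half-line it is smooth, and it decays exponentially together with its derivatives. We first prove that
\begin{equation}\label{eq:resolvent}
\|O-\hat v\|_*\le C\sqrt\epsilon ,
\end{equation}
where constants are now independent of $\epsilon$.

\textit{Corrector.} Define $B_{XX'}=-\frac{i\Omega}2(\hat v_{X'}-\hat v_X)/\lambda_{XX'}$ for neighboring chains, and $B_{XX'}=0$ otherwise. Its entries are $O(\epsilon e^{-c\epsilon|m|})$, so $\|B\|=O(\sqrt\epsilon)$. By construction, $\mathcal L(\hat v+B)=-\frac{i\Omega}2[T,B]$. The diagonal entries of this matrix are
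\begin{equation}\label{eq:rates}
\sum_{X'}T_{XX'}\,w_{XX'}(\hat v_{X'}-\hat v_X),\qquad w_{XX'}=\frac{\Omega^2\gamma}{\gamma^2+4(U_X-U_{X'})^2}.
\end{equation}
Write $w=4D+\delta w$. By Eq.~\eqref{eq:F}, $\delta w$ is square summable in $m$. For $m>0$, the constant rate $4D$ contributes
\begin{equation}
8D\,e^{i\epsilon\bm k\cdot\bm x}\Big\{\cos\frac{\epsilon k_x}2\,\big[v(\epsilon m+\epsilon)+v(\epsilon m-\epsilon)\big]-2v(\epsilon m)\Big\}=\epsilon^2(\omega\hat v-\hat g)_X+O(\epsilon^3e^{-c\epsilon|m|}).
\end{equation}
The same holds for $m<0$, with $k_y$ in place of $k_x$. At $m=0$ the contribution is $O(\epsilon^2)$, because $v'$ is continuous.

We turn to the off-diagonal entries of $[T,B]$. For $|m|\ge3$ the four moves $e$ of the chain ends commute, and we write $B_e(X)=B_{X,X+e}$. The entry between $X$ and $X+e+e'$ is the sum of $B_{e'}(X+e)-B_e(X)$ over the distinct orderings of the two moves. This equals the corresponding sum of $B_{e'}(X+e)-B_{e'}(X)$. Each such difference involves either a second difference of $\hat v$, which is $O(\epsilon^2e^{-c\epsilon|m|})$, or a factor $O(\epsilon)$ times an increment of $F_{|m|}$. These increments are square summable. The finitely many entries per cell with $|m|\le2$ are $O(\epsilon)$. Altogether, $\|[T,B]_{\rm o}\|=O(\epsilon)$.

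\textit{Energy estimate.} Let $Y=\hat v+B-O$ and $R=(\epsilon^2\omega-\mathcal L)Y$. Denote by $\nabla Y_{\rm d}$ the differences of the diagonal entries of $Y$ along the edges. The preceding estimates give
\begin{equation}\label{eq:residual}
\|R_{\rm o}\|\le C\epsilon,\qquad|\langle Y_{\rm d},R_{\rm d}\rangle|\le C\epsilon^2\|Y_{\rm d}\|+C\epsilon\|\nabla Y_{\rm d}\| .
\end{equation}
The last term comes from summing the $\delta w$ part of Eq.~\eqref{eq:rates} by parts. For neighboring $X$ and $X'$, the definition of $R$ reads
\begin{equation}
\frac{i\Omega}2(Y_{X'X'}-Y_{XX})=R_{XX'}-(\epsilon^2\omega+\lambda_{XX'})Y_{XX'}-\frac{i\Omega}2[T,Y_{\rm o}]_{XX'} .
\end{equation}
Since $\lambda$ is bounded on the edges, $\|\nabla Y_{\rm d}\|\le C(\|Y_{\rm o}\|+\epsilon)$. Moreover,
\begin{equation}
\epsilon^2\omega\|Y_{\rm d}\|^2+\frac\gamma2\|Y_{\rm o}\|^2\le{\rm Re}\,\langle Y,R\rangle .
\end{equation}
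With Eq.~\eqref{eq:residual}, the quantity $a=\epsilon\|Y_{\rm d}\|+\|Y_{\rm o}\|$ thus obeys $a^2\le C\epsilon(a+\epsilon)$, and so $a\le C\epsilon$. The modulus $|Y_{XX}|$ depends only on $m$. The argument for Eq.~\eqref{eq:trace} gives $\sup_X|Y_{XX}|^2\le2\|Y_{\rm d}\|\,\|\nabla Y_{\rm d}\|\le C\epsilon$. This proves Eq.~\eqref{eq:resolvent}.

\textit{Convergence at fixed time.} The function $\varphi_\epsilon(\tau)=(e^{\tau\mathcal L/\epsilon^2}\hat g)_{X_0X_0}$ is the expectation of $e^{i\epsilon\bm k\cdot\bm x}g(\epsilon m)$ at time $\tau/\epsilon^2$. It is bounded by $\sup|g|$. Its Laplace transform at $\omega$ is $O_{X_0X_0}$, which tends to $v(0)$.

To invert the transform we need equicontinuity. Since $\omega v-g=(\omega-\mathcal A)^{-1}\mathcal Ag$, we have $\sup|\omega v-g|\le K/\omega$ with $K=\sup|\mathcal Ag|$. By Eq.~\eqref{eq:resolvent}, the matrix $\omega O-\hat g=\epsilon^{-2}\mathcal LO$ has $\|\cdot\|_*$ at most $K/\omega+o(1)$. By Eq.~\eqref{eq:star}, replacing $\hat g$ by $\omega O$ changes $\varphi_\epsilon$ by at most this amount, and the resulting function has a derivative bounded by $K+o(1)$. Hence
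\begin{equation}
|\varphi_\epsilon(\tau)-\varphi_\epsilon(\tau')|\le[K+o(1)]\,\big(2/\omega+|\tau-\tau'|\big)
\end{equation}
for every fixed $\omega$. As $\omega$ is arbitrary, every sequence $\epsilon\to0$ has a subsequence along which $\varphi_\epsilon$ converges locally uniformly to a continuous function. Uniqueness of the Laplace transform identifies this function as $(e^{\tau\mathcal A}g)(0)$.

We set $\tau=1$ and $\epsilon=t^{-1/2}$. The Feynman--Kac formula then gives
\begin{equation}
\lim_{t\to\infty}\big\langle e^{i\bm k\cdot\bm x/\sqrt t}\,g(m/\sqrt t)\big\rangle_t=\mathbb E\Big[g(4\sqrt D\,\beta_1)\,e^{-2D[\alpha k_x^2+(1-\alpha)k_y^2]}\Big].
\end{equation}
The case $\bm k=0$ shows that $m/\sqrt t$ is tight, so the formula extends to all bounded continuous $g$. Choosing $g$ to be a plane wave gives the characteristic function of Eq.~\eqref{eq:limit}, which completes the proof.

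\end{document}
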